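\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\G}{\mathbb G}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\hJ}{\widehat J}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}

\title{On the colored quantum invariants of positive links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the leading terms of the Reshetikhin--Turaev invariant of a positive link for every simple Lie algebra and every irreducible color. This extends the formulae of Harper and Kalfagianni for the defining representation of $\fsl_3$. We show that the invariant has a tail governed by the reduced Seifert graph, and that it is stable to all orders along every ray of dominant weights. This proves the stability conjecture of Garoufalidis and Vuong at one end of the polynomial for all positive knots. We also show that every nontrivial color detects whether a positive link is fibered.
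\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex simple Lie algebra and let $\lambda\neq0$ be a dominant integral weight. This paper concerns the Reshetikhin--Turaev invariant $J_\lambda(L)$ \cite{RT} of a positive link $L$ whose components are all colored by the irreducible representation $V_\lambda$. Our normalization is fixed in Section \ref{sec:def}.

Let $D$ be a connected diagram of $L$ with $v$ Seifert circles and $e$ crossings, all positive. Then $v-e$ is the maximal Euler characteristic $\chi(L)$ of a Seifert surface \cite{Cr}. The \emph{Seifert graph} $\G$ has a vertex for each Seifert circle and an edge for each crossing. Identifying multiple edges gives the \emph{reduced graph} $\G'$, with $e'$ edges. Let $\mu$ be the number of edges of $\G'$ that are multiple in $\G$, let $\theta$ be the number of mixed pairs of edges of $\G'$ (Definition \ref{def:mixed}), and let $\sigma$ be the number of $4$-cycles in $\G'$.

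For the defining representation of $\fsl_3$, Harper and Kalfagianni \cite[Theorem 1.1]{HK} used webs to prove that the invariant has top degree $2\chi(L)$ and leading coefficients
\begin{equation}\label{eq:HK}
1,\qquad v-e',\qquad \binom{v-e'+1}{2}+\mu-\theta .
\end{equation}
We remove the restrictions on both the Lie algebra and the color.

Let $\alpha_i$ be the simple roots, $\rho$ the half sum of the positive roots, and $h$ the Coxeter number. Short roots have squared length $2$, and in the simply laced case all roots count as short. Put
\[
I=\{i: (\lambda,\alpha_i)>0\},\qquad m=\min_{i\in I}(\lambda,\alpha_i).
\]
We call $I$ the \emph{support} of $\lambda$. Let $s$ be the number of short $\alpha_i$ with $i\in I$, and let $s'$ be the number of these with $(\lambda,\alpha_i)=m$. We write $t=q^{-2}$ and
\[
\hJ_\lambda(L)=q^{-(2\rho,\lambda)\chi(L)}J_\lambda(L),\qquad
\Delta_\lambda=\hJ_\lambda(\text{unknot})=\prod_{\alpha>0}\frac{1-t^{(\lambda+\rho,\alpha)}}{1-t^{(\rho,\alpha)}} .
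\]

\begin{thm}\label{thm:main}
Let $D$ be a connected positive diagram of $L$. For every $\g$ and every $\lambda\ne0$ the following hold.
\begin{enumerate}[(1)]
\item $\hJ_\lambda(L)\in 1+t\bZ[t]$. In particular, $J_\lambda(L)$ has top degree $(2\rho,\lambda)\chi(L)$.
\item There is a series $\Psi_I(L)\in\bZ[[t]]$, depending on $\lambda$ only through $I$, such that
\[
\hJ_\lambda(L)\equiv \Delta_\lambda^{\,v-e'}\,\Psi_I(L)+s'(\mu-\theta)\,t^{m+1}\pmod{t^{m+2}} .
\]
\item $\Psi_I(L)\equiv 1+s\sigma\, t^{h+1}\pmod{t^{h+2}}$.
\end{enumerate}
\end{thm}

Thus the first $\min(m,h)+2\geq3$ coefficients are explicit. For the defining representation of $\fsl_3$ we have $m=s'=1$ and $\Delta_\lambda=1+t+t^2$, and we recover \eqref{eq:HK}. The series $\Psi_I(L)$ is a product over the blocks of $\G'$, with factors depending only on the embedded blocks; see \eqref{eq:product}.

Part (2) shows that $\hJ_\lambda(L)$ has a limit, or \emph{tail}, as $m\to\infty$ with $I$ fixed, and it gives the first correction to that limit. Our second theorem says that corrections of all orders exist.

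\begin{thm}\label{thm:stable}
Let $L$ be as above and let $\omega\neq0$ be a dominant integral weight of $\g$. There are series $\Phi_0,\Phi_1,\ldots\in\bZ((t))$ such that, for every $k\geq0$,
\[
\lim_{n\to\infty}t^{-kn}\Big(\hJ_{n\omega}(L)-\sum_{j=0}^k\Phi_j(t)\,t^{jn}\Big)=0\quad\text{in }\bZ((t)).
\]
\end{thm}

Garoufalidis and Vuong \cite[Conjecture 1.5]{GV} conjectured such an expansion for all knots, all $\g$ and all $\omega$, allowing coefficients that are quasi-polynomial in $n$. They proved it for torus knots when $\g$ has rank two. The conjecture concerns one end of the polynomial, and taking the mirror image interchanges the two ends. Theorem \ref{thm:stable} proves it at the top end for every positive knot, with coefficients independent of $n$.

Theorem \ref{thm:main} also extends the fiberedness criterion \cite[Theorem 1.2]{HK}.

\begin{thm}\label{thm:fiber}
Fix $\g$ and $\lambda\neq0$, and let $t^d$ be the lowest positive power of $t$ occurring in $\Delta_\lambda$. A link $L$ with a connected positive diagram is fibered if and only if $\hJ_\lambda(L)\equiv\Delta_\lambda\pmod{t^{d+1}}$.
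\end{thm}

Harper, O'Connor, S\'anchez Mench\'en and Wu \cite[Theorem 1.1]{HOSW} recently found the fourth and fifth coefficients of the $\fsl_3$ polynomial of positive alternating links. Their formulae are the case $N=3$ of the following.

\begin{cor}\label{cor:alt}
Let $D$ be a connected positive alternating diagram of $L$, and let $k_1,\dots,k_{e'}$ be the multiplicities in $\G$ of the edges of $\G'$. For the defining representation of $\fsl_N$, with $\Delta=1+t+\dots+t^{N-1}$,
\[
\hJ_\lambda(L)\equiv\Delta^{v-e'}\prod_{i=1}^{e'}\Big(1+\frac{t+(-t)^{k_i}}{1+t}\,(\Delta-1)\Big)+\sigma\,t^{N+1}\pmod{t^{N+2}} .
\]
\end{cor}

For $\fsl_2$ much of this picture is known. Dasbach and Lin \cite{DL} computed three coefficients for semi-adequate links and introduced $\theta$, and Stoimenow \cite{St} related the second coefficient to fiberedness. The tail exists for semi-adequate links by Armond \cite{Ar}, and it has a product formula by Armond and Dasbach \cite{AD}. Garoufalidis and L\^e \cite{GL} proved stability to all orders for alternating links, and Park \cite{Pa} studied related large color expansions for positive braids. In higher rank, Yuasa \cite{Yu} proved that the one-row colored $\fsl_3$ invariant has a tail for $B$-adequate links with antiparallel twist regions.

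We do not use webs. We take $q$ real and estimate operator norms as $q\to\infty$. A positive crossing is then close to the projection onto $V_{2\lambda}\subset V_\lambda\otimes V_\lambda$. Approximating such projectors by positive twists is an established idea; see \cite{Ro,AW}.

The paper is organized as follows. Section \ref{sec:def} sets up a state sum in which every term is bounded. Section \ref{sec:mixed} computes the effect of multiple and mixed edges, and Section \ref{sec:simple} computes the effect of cycles. In Section \ref{sec:tail} we construct the tail and prove Theorem \ref{thm:main}. Theorem \ref{thm:stable} is proved in Section \ref{sec:stable}. Section \ref{sec:appl} contains the applications.

\section{The quantum $\g$ invariant of unframed links}\label{sec:def}

\subsection{Definition of the invariant}
We work with finite dimensional type $1$ modules over $U_q(\g)$, and put $c(\nu)=(\nu,\nu+2\rho)$. We use the following standard facts \cite{RT,NT,Le}.
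\begin{enumerate}[(a)]
\item For real $q>1$ the modules carry invariant inner products with orthogonal weight spaces, compatible with tensor products. Cups are adjoint to caps, the quantum trace is positive, and the braiding satisfies $\check R_{U,W}^*=\check R_{W,U}$.
\item The twist on $V_\nu$ is $q^{c(\nu)}$. Hence the double braiding acts on $V_\nu\subset V_\lambda\otimes V_\kappa$ by $q^{c(\nu)-c(\lambda)-c(\kappa)}$.
\item A meridian colored by $W$, with linking number $+1$, acts on $V_\nu$ by $\sum_\eta\dim W[\eta]\,q^{2(\nu+\rho,\eta)}$.
\item The invariant of a link colored by irreducibles lies in $q^a\bZ[q^{\pm2}]$ for some $a\in\mathbb Q$ \cite{Le}.
\end{enumerate}
Our conventions are such that closing a strand on its right, that is clockwise, weights a vector $\xi$ by $q^{(2\rho,\wt\xi)}$. If $D$ has writhe $w$, then $J_\lambda(L)$ is $q^{-wc(\lambda)}$ times the blackboard framed evaluation of $D$. This agrees with the normalization in \cite{HK}.

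The symbols $O(t^a)$ and $o(t^a)$ refer to operator norms as $q\to\infty$ with all other data fixed. For a Laurent series, $O(t^a)$ means that its order in $t$ is at least $a$. Since only orders matter, the implied constants may depend on $\lambda$.

Write $V=V_\lambda$ and $\Delta=\Delta_\lambda$. The \emph{Cartan component} of $V^{\otimes k}$ is its unique summand $V_{k\lambda}$. Let $P$ be the projection onto the Cartan component of $V\otimes V$. It is central in the algebra $\End(V\otimes V)$ of module endomorphisms. Put $R=q^{-(\lambda,\lambda)}\check R_{V,V}$. This operator is self-adjoint, it is the identity on $V_{2\lambda}$, and its square is $q^{c(\nu)-c(2\lambda)}$ on $V_\nu$. Every other $\nu$ that occurs satisfies $\nu\le2\lambda-\alpha_i$ for some $i\in I$. The function $c$ is increasing on dominant weights, and $c(2\lambda)-c(2\lambda-\alpha_i)=4(\lambda,\alpha_i)$. Therefore
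\begin{equation}\label{eq:RP}
R=P+O(t^m).
\end{equation}
On $V^{\otimes k}$, let $R_i$ and $P_i$ act on the factors $i$ and $i+1$. The full twist $(R_1\cdots R_{k-1})^k$ acts on $V_\nu$ by $q^{c(\nu)-c(k\lambda)}$, so it is the Cartan projection plus $O(t)$.

Let $\tau=q^{-k(2\rho,\lambda)}\operatorname{tr}_q$ be the normalized trace on $\End(V^{\otimes k})$. Comparing quantum dimensions gives
\begin{equation}\label{eq:gain}
\tau(X)=O(t\,\|X\|)\quad\text{if $X$ vanishes on the Cartan component.}
\end{equation}
We have $\tau(R)=\Delta$ and $\tau(P)=\Delta_{2\lambda}$. Since $(\rho,\alpha)=1$ only for short simple roots, the product formula for $\Delta_\lambda$ gives
\begin{equation}\label{eq:Delta}
\Delta_{k\lambda}\equiv\Delta+s't^{m+1}\pmod{t^{m+2}}\qquad(k\geq2).
\end{equation}

\subsection{Computation by states}
A \emph{$k$-strand network} $\Gamma$ consists of $k$ upward vertical \emph{strands} in a square and some oriented \emph{circles}, all disjoint, together with disjoint arcs called \emph{rungs}. Each rung joins two different curves that run in the same direction at its ends, and it is labeled by an element of $\End(V\otimes V)$. To define $Z(\Gamma)\in\End(V^{\otimes k})$, replace each rung by a coupon with its label, evaluate, and multiply by $q^{-(2\rho,\lambda)}$ for each circle.

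The Seifert circles and crossings of a positive diagram $D$ form a closed network with all labels $R$, and $Z(D)=\hJ_\lambda(L)$. The value of a closed network depends only on its position in $S^2$. So we may \emph{cut it open} along a disc meeting $k$ parallel circles. If the disc contains $X$ and its complement is the $k$-strand network $\Gamma$, the value is $\tau(XZ(\Gamma))$.

We need a fact about plane graphs. An orientation is \emph{bipolar} if it is acyclic with exactly one source and one sink, both on the outer face.

\begin{lem}[\cite{RoT,TT}]\label{lem:vis}
Let $a\neq b$ be vertices on the outer face of a loopless plane graph which is $2$-connected after adding an edge $ab$. Then the graph has a bipolar orientation from $a$ to $b$. Any plane graph with a bipolar orientation can be redrawn, with the same embedding, so that its vertices are horizontal segments and its edges are upward vertical segments. Each of its faces is bounded by two directed paths.
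\end{lem}

Fix an orthonormal weight basis of $V$, with highest and lowest vectors $u^+$ and $u^-$. A \emph{state} assigns a basis vector to each arc into which the rungs cut the curves. The \emph{ground vector} $u$ of a circle is $u^+$ if the circle is clockwise and $u^-$ otherwise. The \emph{depth} of a basis vector $\xi$ on that circle is $|(\rho,\wt\xi-\wt u)|$. It is at least $1$ unless $\xi=u$.

The next lemma is modeled on the Mondrian diagrams of Ng \cite{Ng} and K\'alm\'an \cite{Ka}.

\begin{lem}\label{lem:state}
Two points can be marked on each circle of $\Gamma$ so that every matrix entry of $Z(\Gamma)$ is a sum over states, in which a state contributes
\[
\prod_{\text{rungs}}(\text{matrix entry of the label})\prod_{\text{marked points}}q^{-\text{depth}} .
\]
In particular, if the labels are $X_1,X_2,\dots$, then $Z(\Gamma)=O(\prod\|X_i\|)$.
\end{lem}

\begin{proof}
Draw the rungs straight and perpendicular to the curves. In the usual state sum, the entries of the labels are multiplied by $q^{(2\rho,\sum r_a\wt_a)}$, where $r_a$ is the clockwise turning number of the arc $a$ and $\wt_a$ is its weight. The labels preserve weight. So for a contributing state there is a function $\phi$ on the faces of $\Gamma$ such that $\wt_a$ is the value of $\phi$ on the right of $a$ minus the value on the left. Then $\sum r_a\wt_a=\sum_F\phi(F)r(F)$, where $r(F)$ is the total turning of the arcs of $\partial F$, traversed with $F$ on the right. Thus the $r_a$ may be replaced by any numbers with the same sums $r(F)$.

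By Gauss--Bonnet, $r(F)$ depends only on the topology of $F$ and its number of corners. It therefore suffices to draw each component of the complement of the curves separately, in such a way that each circle makes half a turn at each marked point and no curve turns elsewhere.

We proceed from the outside inwards. A component is a strip between two lines, with some discs removed. The lines are strands or sides of the square, or else the two halves of a circle that is already marked. Collapse the lines and the discs to points. The rungs form a loopless plane graph. Add auxiliary edges so that Lemma \ref{lem:vis} applies with the two lines as $a$ and $b$, and turn the resulting drawing on its side. Erase the auxiliary edges, thicken the segments of the circles to thin ovals, and mark the top and bottom of each oval. This is the required drawing.

After normalization, each marked point contributes $q^{-\text{depth}}$.
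\end{proof}

\subsection{Erasing circles}
Let $\Gamma_0$ be obtained from $\Gamma$ by erasing all circles and all rungs that meet them.

\begin{lem}\label{lem:erase}
If every label is $R$ or $P$, then $Z(\Gamma)=Z(\Gamma_0)+o(1)$.
\end{lem}

\begin{proof}
Let $Q=1-P$. Its normalized right partial trace is the scalar $\Delta-\Delta_{2\lambda}/\Delta=O(t)$. This partial trace is a sum of positive operators, one of which is the compression of $Q$ to $V\otimes u^+$. So $Q(\xi\otimes u^+)=o(1)$ for unit vectors $\xi$. Likewise $Q(u^-\otimes\xi)=o(1)$. Each label $X$ is bounded and self-adjoint, with $X-1=(X-1)Q$.

At a rung attached to its outside, a clockwise circle is the right-hand curve and a counterclockwise circle is the left-hand curve. Hence, if the circle carries its ground vector just before or just after such a rung, the entry of the label equals the entry of the identity up to $o(1)$.

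By Lemma \ref{lem:state} we may discard the states with positive depth at a marked point. An innermost circle has all its rungs on the outside. Up to $o(1)$, it therefore carries its ground vector all the way around, and its rungs act as the identity on the other curves. Erase it and repeat.
\end{proof}

For a closed network this gives $\hJ_\lambda(L)=1+o(1)$. With (d), Theorem \ref{thm:main}(1) follows.

\section{Multiple and mixed edges}\label{sec:mixed}

In this section we reduce the computation of $\hJ_\lambda$ modulo $t^{m+2}$ to diagrams without multiple edges.

\begin{defn}[\cite{DL,HK}]\label{def:mixed}
Two edges of $\G'$ with a common vertex $C$ are \emph{mixed} if the crossings over them do not form two consecutive groups in their cyclic order around $C$. The same definition applies to closed networks. By planarity, mixed edges lie on opposite sides of $C$.
\end{defn}

A diagram or network is \emph{special} if each circle has all its rungs on one side. Choose one crossing over each edge of $\G'$. For a block $B$ of $\G'$, that is, a bridge or a maximal $2$-connected subgraph, let $D_B$ be the positive diagram formed by the circles and the chosen crossings of $B$. It is special, because each circle separates $S^2$. For a special positive diagram $D_0$ with $v_0$ circles and $e_0$ crossings and no multiple edges, put
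\[
\Psi_\lambda(D_0)=\hJ_\lambda(D_0)/\Delta^{v_0-e_0}\in\bZ[[t]].
\]
If $B$ is a bridge, then $\Psi_\lambda(D_B)=1$.

\begin{thm}\label{thm:reduce}
For every connected positive diagram $D$,
\[
\hJ_\lambda(D)\equiv\Delta^{v-e'}\prod_B\Psi_\lambda(D_B)+s'(\mu-\theta)t^{m+1}\pmod{t^{m+2}} .
\]
\end{thm}

\subsection{Exchanging rungs}
An \emph{exchange} interchanges two consecutive rungs attached to opposite sides of a curve. When the labels are $P$, its effect is governed by $Y=[P_1,P_2]\in\End(V^{\otimes3})$.

\begin{lem}\label{lem:three}
We have $Y=O(t^{m/2})$. Moreover $\tau((P_1P_2)^j)=\Delta_{3\lambda}+\delta_{j,1}\,s't^{m+1}+o(t^{m+1})$ for $j\geq1$.
\end{lem}

\begin{proof}
Let $A=P_1P_2P_1$. The braid relation and \eqref{eq:RP} give $A=P_2P_1P_2+O(t^m)$. Multiplying on both sides by $P_1$ gives $A-A^2=O(t^m)$. The operator $U=P_1P_2(1-P_1)$ satisfies $UU^*=A-A^2$ and $Y=U-U^*$. This proves the first claim.

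Let $P'$ be the Cartan projection of $V^{\otimes3}$. Then $A'=A-P'$ is positive and $A^j=P'+A'^j$. Also $A^3=(R_1R_2)^3P_1+o(1)=P'+o(1)$, so $A'=o(1)$. By \eqref{eq:Delta},
\[
\tau(A')=\Delta_{2\lambda}^2/\Delta-\Delta_{3\lambda}=s't^{m+1}+O(t^{m+2}).
\]
The second claim follows from $\tau((P_1P_2)^j)=\tau(A^j)$ and $0\le\tau(A'^j)\le\|A'\|^{j-1}\tau(A')$.
\end{proof}

The bound on $Y$ is only about half of what we need. The next two lemmas supply the rest.

\begin{lem}\label{lem:exchange}
Let all labels of $\Gamma$ be $P$. An exchange along a strand, in which at least one of the two rungs ends on a circle, changes $Z(\Gamma)$ by $o(t^{m/2})$.
\end{lem}

\begin{proof}
The construction in Lemma \ref{lem:state} gives the same marked points before and after the exchange. So the change is the state sum in which the two rungs are replaced by one coupon labeled $\pm Y$.

Suppose that the right-hand rung ends on a circle $C$; the other case is symmetric. Then $C$ is clockwise. Apply the argument of Lemma \ref{lem:erase} to the circles inside $C$, and then to $C$ itself, moving in both directions from a marked point. Up to $o(t^{m/2})$, only states in which $C$ carries $u^+$ on both sides of the coupon contribute.

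The right partial trace of $P_2$ is a scalar, so that of $Y$ is zero. The normalized partial trace of $Y$ differs by $O(t\|Y\|)$ from the compression of $Y$ to $V\otimes V\otimes u^+$. Hence this compression is $o(t^{m/2})$.
\end{proof}

\begin{lem}\label{lem:comm}
If $\Gamma$ is a $3$-strand network with all labels $P$, then $[P_1,Z(\Gamma)-Z(\Gamma_0)]=o(t^{m/2})$.
\end{lem}

\begin{proof}
The strands and the rungs of $\Gamma_0$ divide the square into cells. Using only exchanges allowed in Lemma \ref{lem:exchange}, we can make the rungs coming from each cell consecutive along each strand. Then, up to $o(t^{m/2})$, the operator $Z(\Gamma)$ is the word in $P_1,P_2$ given by $\Gamma_0$, with one extra factor inserted for each cell. The two outer cells give scalars. The others give operators $T\otimes1$ or $1\otimes T$, where $T$ is the value of a $2$-strand network with no rung joining its strands. By Lemma \ref{lem:erase}, every extra factor is $1+o(1)$.

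Now $[P_1,T\otimes1]=0$ because $P$ is central, and $[P_1,1\otimes T]=o(t^{m/2})$ by Lemma \ref{lem:exchange}. Expand the commutator of $P_1$ with the product by the Leibniz rule. Up to $o(t^{m/2})$, only the terms containing $[P_1,P_2]=O(t^{m/2})$ remain, and in these the extra factors may be replaced by $1$.
\end{proof}

\begin{prop}\label{prop:theta}
For a closed network $\Gamma$ with all labels $P$, an exchange alters $Z(\Gamma)+s'\theta(\Gamma)t^{m+1}$ by $o(t^{m+1})$.
\end{prop}

\begin{proof}
Cut $\Gamma$ open along a disc containing the two rungs, and call the resulting $3$-strand network $\Gamma'$. The change in $Z$ is $\pm\tau(YZ(\Gamma'))$. Let $\delta=[P_1,\cdot\,]$. Since $\delta^3=\delta$ and $Y=\delta P_2$, we have $Y=\delta^2Y$. Thus $\tau(YX)=-\tau(\delta Y\cdot\delta X)$ for every $X\in\End(V^{\otimes3})$.

Take $X=Z(\Gamma')-Z(\Gamma'_0)$. By Lemmas \ref{lem:three} and \ref{lem:comm}, the operator $\delta Y\cdot\delta X$ is $o(t^m)$. It vanishes on the Cartan component, so \eqref{eq:gain} gives $\tau(YX)=o(t^{m+1})$.

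Hence, up to $o(t^{m+1})$, the change in $Z$ equals the change for the subnetwork on the three circles involved. The value of that subnetwork is $\tau((P_1P_2)^j)$, where $j\ge2$ exactly when its two edges are mixed. No other pair of edges changes its status. The claim now follows from Lemma \ref{lem:three}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reduce}}
We proceed in four steps.

\emph{Step 1.} Change the labels of $D$ from $R$ to $P$ one at a time, and call the final network $D^P$. Each change subtracts $\tau((R-P)Z(\Gamma))$, where $\Gamma$ is obtained by cutting open at the rung in question. By Lemma \ref{lem:erase}, $Z(\Gamma)=P+o(1)$ if another rung joins the same two circles, and $Z(\Gamma)=1+o(1)$ otherwise. By \eqref{eq:RP} and \eqref{eq:gain}, the amount subtracted is $o(t^{m+1})$ in the first case and $\tau(R-P)+o(t^{m+1})$ in the second. Since $\tau(R-P)=\Delta-\Delta_{2\lambda}$, we obtain
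\begin{equation}\label{eq:step1}
\hJ_\lambda(D)=Z(D^P)-s'(e'-\mu)t^{m+1}+o(t^{m+1}).
\end{equation}

\emph{Step 2.} Perform exchanges on $D^P$ until, on every circle, the rungs on each side are consecutive. The resulting network $\Gamma$ has no mixed pairs. By Proposition \ref{prop:theta},
\[
Z(D^P)=Z(\Gamma)-s'\theta\, t^{m+1}+o(t^{m+1}).
\]

\emph{Step 3.} Suppose that two rungs of $\Gamma$ join the same circles, and cut open at one of them. The parts attached to the far sides of the two strands contribute scalars. So $Z(\Gamma)$ is a scalar times $\tau(PTPT')$, with $T,T'\in\End(V\otimes V)$. As $P$ is a central idempotent, either rung may be deleted without changing $Z$. In this way we delete all rungs except the chosen ones.

\emph{Step 4.} Relabel the remaining $e'$ rungs by $R$. This gives a positive diagram $D^\flat$, and \eqref{eq:step1} applied to it reads $\hJ_\lambda(D^\flat)=Z(\Gamma)-s'e't^{m+1}+o(t^{m+1})$. Therefore
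\[
\hJ_\lambda(D)=\hJ_\lambda(D^\flat)+s'(\mu-\theta)t^{m+1}+o(t^{m+1}),
\]
and by integrality the error is divisible by $t^{m+2}$. Distinct blocks are not interleaved along any circle of $D^\flat$. For blocks on opposite sides this was arranged in Step 2, and for blocks on the same side it follows from planarity. So $D^\flat$ is a connected sum of the $D_B$. Since $\hJ_\lambda(D_1\#D_2)=\hJ_\lambda(D_1)\hJ_\lambda(D_2)/\Delta$, we get $\hJ_\lambda(D^\flat)=\Delta^{v-e'}\prod_B\Psi_\lambda(D_B)$. \qed

\section{The contribution of cycles}\label{sec:simple}

We now estimate the factors in Theorem \ref{thm:reduce}. The result does not involve $m$.

\begin{thm}\label{thm:cycle}
If $D$ is a connected special positive diagram without multiple edges, then
\[
\Psi_\lambda(D)\equiv1+s\sigma\,t^{h+1}\pmod{t^{h+2}} .
\]
\end{thm}

\subsection{Reading crossings sideways}
We begin with a combinatorial lemma. It is a form of the known correspondence between bipolar orientations and $2$-orientations of quadrangulations (compare \cite{FOP}), and we include a proof.

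\begin{lem}\label{lem:orient}
Let $H$ be a $2$-connected simple bipartite plane graph with at least four vertices. One can add edges to $H$, keeping these properties, so that the resulting graph $H^+$ has a bipolar orientation of the following kind. Every vertex other than the source and the sink chooses one incoming and one outgoing edge, and every edge is chosen exactly once.
\end{lem}

\begin{proof}
If a face $v_1v_2\cdots$ has at least six sides, then by planarity one of $v_1v_4$ and $v_2v_5$ is not yet an edge. So we can add edges until all faces are quadrilaterals. Color the vertices black and white, and let $H^\bullet$ be the graph formed by the black diagonals of the faces. The faces of $H^\bullet$ correspond to the white vertices and are bounded by cycles, so $H^\bullet$ is $2$-connected. The corners of $H^\bullet$ correspond to the edges of $H^+$.

Let $ab$ be the diagonal of the outer face, and draw $H^\bullet-ab$ upward from $a$ to $b$ by Lemma \ref{lem:vis}. Every face has a lowest and a highest corner. Every vertex other than $a,b$ has a left and a right corner, each lying between an incoming and an outgoing edge. Every corner is of exactly one of these four kinds.

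Direct the edges of $H^+$ from vertex to face at lowest and right corners, and from face to vertex at highest and left corners. A white vertex chooses its lowest and highest corners, and a black vertex its left and right corners. Then $a$ is the only source and $b$ the only sink.

If an edge $x\to y$ of $H^\bullet$ has the face $f$ on its left and $f'$ on its right, then $H^+$ contains $x\to f'$ and $f\to y$. These run in opposite senses around the corresponding quadrilateral, so no bounded face of $H^+$ is a directed cycle. An innermost directed cycle would be a face, because it encloses no source or sink. Hence the orientation is acyclic.
\end{proof}

Write $d_\nu=\dim_qV_\nu$. Turning a rung on its side makes its label a morphism between $V\otimes V^*$ and $V^*\otimes V$. The crossing $\check R$ becomes an inverse braiding. By (a) and (b), the label $R$ then acts on the $V_\nu$-isotypic part as
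\begin{equation}\label{eq:side}
q^{(2\rho,\lambda)-c(\nu)/2}\cdot(\text{a unitary map}).
\end{equation}
The part with $\nu=0$ corresponds to a scalar label, and this scalar is $\Delta^{-1}$ because $\tau(R)=\Delta$. So $R^\circ=R-\Delta^{-1}$ involves only $\nu\neq0$. Such a $\nu$ is dominant and lies in the root lattice, so $\nu\geq\bar\alpha$, where $\bar\alpha$ is the highest short root. In particular,
\begin{equation}\label{eq:nu}
(\nu,\nu)\geq2,\qquad(\rho,\nu)\geq(\rho,\bar\alpha)=h-1 .
\end{equation}

\begin{lem}\label{lem:flux}
Let $\Gamma$ be a closed special network with all labels $R^\circ$, whose graph $H$ is simple and $2$-connected with $k\geq4$ edges. Then $Z(\Gamma)=O(t^{k/2+h-1})$.
\end{lem}

\begin{proof}
Add rungs labeled $1$ to obtain the graph $H^+$ of Lemma \ref{lem:orient}. If it has $v$ vertices, it has $2v-4$ edges. Draw it upward, with the circles as horizontal ovals and the rungs as vertical bands. By \eqref{eq:side}, the morphism on each band is a finite sum of terms $O(q^{(2\rho,\lambda)-c(\nu)/2})\,\iota\jmath^*$, where $\iota$ and $\jmath$ are isometric embeddings of $V_\nu$. Here $\nu\neq0$ on the edges of $H$ and $\nu=0$ on the added edges. Fix one term, with weight $\nu_\epsilon$, on each edge $\epsilon$.

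Each circle becomes a morphism $\pi_{\rm out}^*\pi_{\rm in}$. The map
\[
\pi_{\rm in}\colon V_{\nu_1}\otimes\dots\otimes V_{\nu_j}\to V\otimes V^*\quad(\text{or }V^*\otimes V)
\]
embeds each incoming factor and then contracts neighboring strands by caps. The map $\pi_{\rm out}$ is defined in the same way from the outgoing edges. For $j=0$ the map is a cup, of norm $d_\lambda^{1/2}$.

Bending one leg of an isometry $V_\nu\to V\otimes V^*$ gives a morphism $V_\nu\otimes V\to V$ or $V^*\otimes V_\nu\to V^*$. Its product with its adjoint is a scalar of quantum trace $d_\nu$, so its norm is $(d_\nu/d_\lambda)^{1/2}$. Start from any one factor $V_{\nu_i}$ and attach the others on its left and right. This gives
\[
\|\pi_{\rm in}\|\le\prod_{i'\neq i}(d_{\nu_{i'}}/d_\lambda)^{1/2},
\]
and similarly for $\pi_{\rm out}$.

As the omitted edges, take those chosen in Lemma \ref{lem:orient}. At the source and the sink omit edges of $H$, with weights $\nu'$ and $\nu''$. The product of the norms of all the circles is then at most
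\[
d_\lambda^{\,4-v}\,(d_{\nu'}d_{\nu''})^{-1/2}\prod_\epsilon d_{\nu_\epsilon}^{1/2}.
\]
Now include the scalars on the $2v-4$ bands and the normalization $q^{-v(2\rho,\lambda)}$, and use $d_\nu\sim q^{(2\rho,\nu)}$. The powers of $q^{(2\rho,\lambda)}$ cancel, and the term is
\[
O\Big(q^{-(\rho,\nu'+\nu'')}\prod_\epsilon q^{-(\nu_\epsilon,\nu_\epsilon)/2}\Big).
\]
By \eqref{eq:nu} this is $O(q^{-2(h-1)-k})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cycle}}
Substitute $R=\Delta^{-1}+R^\circ$ at every rung. This gives
\begin{equation}\label{eq:expand}
\Psi_\lambda(D)=\sum_Hw(H),\qquad w(H)=\Delta^{|H|-v}Z(\Gamma_H).
\end{equation}
Here $H$ runs over the sets of edges, and $\Gamma_H$ has all $v$ circles and the rungs in $H$, labeled $R^\circ$. By the connected sum formula, $w(H)$ is the product of the values of $w$ on the blocks of $H$. It vanishes on a single edge. A $2$-connected simple bipartite graph with a cycle is either a $4$-cycle or has at least six edges. In the second case $w=O(t^{h+2})$ by Lemma \ref{lem:flux}.

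For a $4$-cycle, two consecutive sideways crossings compose to an inverse double braiding. If $n_\nu$ is the multiplicity of $V_\nu$ in $V\otimes V^*$, then (b) and \eqref{eq:nu} give
\begin{equation}\label{eq:square}
w=\sum_{\nu\neq0}n_\nu d_\nu q^{-2c(\nu)}=\sum_{\nu\neq0}n_\nu\, t^{(\nu,\nu+\rho)}\Delta_\nu=n_{\bar\alpha}\,t^{h+1}+O(t^{h+2}).
\end{equation}

By \cite{PRV}, $n_\nu$ is the dimension of the space of $\xi\in V_\nu[0]$ killed by $e_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$ for all $i$. The nonzero weights of $V_{\bar\alpha}$ are the short roots. The operators $e_i$ map $V_{\bar\alpha}[0]$ isomorphically onto the sum of the lines $V_{\bar\alpha}[\alpha_i]$ with $\alpha_i$ short. So there is one independent condition for each short $\alpha_i$ with $i\notin I$, and there are no others. Hence $n_{\bar\alpha}=s$. \qed

\section{The tail}\label{sec:tail}

In this section we let $\lambda$ vary with its support $I$ fixed.

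\subsection{Polynomial dependence on the color}
A \emph{graph operator} is a family of endomorphisms of $V_\lambda\otimes V_\lambda$ given by two straight vertical strands and a closed ribbon graph in their complement. The colors and coupons of the graph are required to be independent of $\lambda$. Scalars are taken in $\mathbb Q(t^{1/r})\subset\K=\mathbb Q((t^{1/r}))$, for a fixed integer $r$ that clears all denominators of exponents.

\begin{lem}\label{lem:poly}
Let $\Gamma$ be a closed network with $v$ circles whose labels are graph operators. Then $Z(\Gamma)/\Delta_\lambda^v$ is a finite linear combination of functions $q^{2(\lambda,\eta)}$, with coefficients independent of $\lambda$. Each $\eta$ is a sum of weights of the colors of the graphs, one for each intersection with a spanning disc of a circle. (The color is dualized at a negative intersection.)
\end{lem}

\begin{proof}
The circles form a zero framed unlink. They bound disjoint discs, which we push straight down below the plane. Decompose the tensor product of the edges passing through each disc into irreducibles $V_\kappa$. By (c) and the symmetry of the Hopf link, the circle acts on $V_\kappa$ by
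\[
\frac{d_\lambda}{d_\kappa}\sum_\eta\dim V_\kappa[\eta]\,q^{2(\lambda+\rho,\eta)} .
\]
Once all circles are removed in this way, what remains does not involve $\lambda$.
\end{proof}

Fix a dominant weight $\omega$ with support $I$. Let $y$ be $q^{-2(2\lambda+\rho,\omega)}$ times the graph operator given by a positive meridian, colored by $V_\omega$, around both strands. For a summand $V_\nu\subset V\otimes V$ write $\nu=2\lambda-\beta$, and call $\ell=(\beta,\omega)$ its \emph{level}. The level is a nonnegative integer, and it is zero only for the Cartan component. By (c), the eigenvalue of $y$ on $V_\nu$ is
\[
t^\ell\sum_\eta\dim V_\omega[\eta]\,t^{(\nu+\rho,\omega-\eta)} .
\]
If $\eta\neq\omega$, then $\omega-\eta\geq\alpha_i$ for some $i\in I$. Also $(\beta,\alpha_i)\le2\ell$, so $(\nu,\alpha_i)\geq2m-2\ell$. Therefore
\begin{equation}\label{eq:y}
y=t^\ell\big(1+O(t^{\max(1,\,2m-2\ell)})\big)\quad\text{on summands of level }\ell .
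\end{equation}
Each meridian meets two discs, both positively. So in Lemma \ref{lem:poly} each factor $y$, with its normalization, contributes monomials $t^{(\lambda,\,2\omega-\eta-\eta')}$, where $\eta,\eta'$ are weights of $V_\omega$. These are monomials of bounded degree in the variables $t^{(\lambda,\alpha_i)}$, $i\in I$, with nonnegative exponents.

\begin{prop}\label{prop:limit}
For a positive diagram $D$, the polynomial $\hJ_\lambda(D)$ converges in $\bZ[[t]]$ as $m\to\infty$ with $I$ fixed.
\end{prop}

\begin{proof}
By \eqref{eq:RP} and \eqref{eq:y}, $R=y^M+O(t^{\min(M,m)})$. By Lemma \ref{lem:state}, replacing every label by $y^M$ changes $\hJ_\lambda(D)$ by $O(t^{\min(M,m)})$. The new value is a fixed polynomial over $\K$ in the variables $t^{(\lambda,\alpha_i)}$, so it converges as $m\to\infty$. Hence $\hJ_\lambda(D)$ is eventually constant modulo $t^M$, for every $M$.
\end{proof}

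Define $\Psi_I(L)=\lim\hJ_\lambda(L)/\Delta_\lambda^{v-e'}$. By Theorem \ref{thm:reduce},
\begin{equation}\label{eq:product}
\Psi_I(L)=\prod_B\Psi_I(D_B),\qquad\text{where }\ \Psi_I(D_B)=\lim\Psi_\lambda(D_B).
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
It remains to find the rate of convergence. We do so by applying Theorem \ref{thm:reduce} to a doubled diagram.

\begin{lem}\label{lem:double}
For every block $B$ we have $\Psi_{2\lambda}(D_B)\equiv\Psi_\lambda(D_B)\pmod{t^{m+2}}$.
\end{lem}

\begin{proof}
Let $B$ have $v_0$ vertices and $e_0$ edges. Replace each circle of $D_B$ by two parallel copies, and each rung by $n$ positive full twists on four strands. Call this positive diagram $\widetilde D$. As $n\to\infty$ the twists converge $t$-adically to the Cartan projection of $V^{\otimes4}$. Hence $\hJ_\lambda(\widetilde D)$ converges to the value of $D_B^P$ in the color $2\lambda$. By \eqref{eq:step1} for $2\lambda$, this value is $\hJ_{2\lambda}(D_B)+O(t^{2m+1})$. Since $2m+1\geq m+2$, for large $n$ we have
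\[
\hJ_\lambda(\widetilde D)\equiv\hJ_{2\lambda}(D_B)\pmod{t^{m+2}}.
\]

Because $D_B$ is special, the reduced Seifert graph of $\widetilde D$ is $B$ with a pendant edge at every vertex. All $e_0+v_0$ edges are multiple. The mixed pairs consist of an edge of $B$ and the pendant edge at one of its ends, so there are $2e_0$ of them. By Theorem \ref{thm:reduce} and \eqref{eq:Delta},
\[
\hJ_\lambda(\widetilde D)\equiv\Delta^{v_0-e_0}\Psi_\lambda(D_B)+s'(v_0-e_0)t^{m+1}\equiv\Delta_{2\lambda}^{v_0-e_0}\Psi_\lambda(D_B)\pmod{t^{m+2}} .
\]
Comparing the two congruences proves the lemma.
\end{proof}

Applying the lemma to $\lambda,2\lambda,4\lambda,\dots$ gives $\Psi_I(D_B)\equiv\Psi_\lambda(D_B)\pmod{t^{m+2}}$. Part (2) of Theorem \ref{thm:main} now follows from Theorem \ref{thm:reduce} and \eqref{eq:product}. Part (3) follows from Theorem \ref{thm:cycle} and \eqref{eq:product}, since $s$ depends only on $I$ and each $4$-cycle lies in exactly one block. Part (1) was proved in Section \ref{sec:def}. \qed

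\section{Stability to all orders}\label{sec:stable}

In this section we prove Theorem \ref{thm:stable}. Let $\lambda=n\omega$ and $x=t^n$, and note that $m\geq n$. ``Polynomial'' and ``rational function'' will refer to the variable $x^{1/r}$.

Call a sequence $f_n\in\K$ \emph{expandable} if for every $K$ there is a Laurent polynomial $p$ over $\K$ with $f_n=p(x)+O(x^K)$ for all large $n$. Expandable sequences form a ring containing the rational functions. A sequence that agrees with an expandable one up to $O(x^K)$, for every $K$, is itself expandable.

\subsection{Approximating spectral projections}
Write $\ord$ for the order in $t$.

\begin{lem}\label{lem:crit}
Let $f_n=O(1)$, and let $K,b\geq1$. Suppose that for every large $M$ there is a polynomial $p_M$ over $\K$, of degree at most $bM$, such that
\[
f_n=p_M(t^n)+O(t^{Kn})\qquad\text{whenever }\ bM\le n\le M^2/4 .
\]
Then there is a polynomial $p$ with $f_n=p(t^n)+O(t^{(K-1)n})$ for all large $n$.
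\end{lem}

\begin{proof}
For a polynomial $\sum a_jx^j$ with $k$ terms, the minimum of $\ord a_j+jn$ is attained more than once for at most $k-1$ values of $n$. For all other $n$, this minimum is the order of the value at $x=t^n$.

Write $p_M=\sum_j a_{j,M}x^j$. For a suitable constant $b'$, we can apply the observation to $p_M$ at some $n\in[bM,b'M]$. This gives $\ord a_{j,M}\geq-b'Mj$. We can also apply it to $p_{M+1}-p_M$ at some $n\in[M^2/5,M^2/4]$. This gives
\[
\ord(a_{j,M+1}-a_{j,M})\geq(K-j)M^2/5\qquad(j<K).
\]
So for $j<K$ the $a_{j,M}$ converge to some $a_j\in\K$, and $a_{j,M}-a_j$ satisfies the same bound.

Given a large $n$, take $M=\lceil\sqrt{5n}\,\rceil$. For $j<K$ we have $(a_{j,M}-a_j)x^j=O(x^K)$. For $j\geq K$ we have $a_{j,M}x^j=O(t^{K(n-b'M)})=O(x^{K-1})$. So $p=\sum_{j<K}a_jx^j$ works.
\end{proof}

Fix $l\geq0$, and let $\Pi\in\End(V\otimes V)$ be the projection onto the summands of level at most $l$.

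\begin{lem}\label{lem:expand}
Let $\Gamma$ be a closed network with labels $S_1\Pi,S_2\Pi,\dots$, where the $S_i$ are graph operators. Then $Z(\Gamma)$ is expandable.
\end{lem}

\begin{proof}
A graph operator is a composite of fixed morphisms and of braidings of $V$ with fixed modules. By (a) and (b), its norm is bounded by a fixed power of $x^{-1}$. After multiplying each $S_i$ by a power of $x$, we may assume that $S_i=O(1)$ and that Lemma \ref{lem:poly} produces no negative powers of $x$. Then $Z(\Gamma)=O(1)$.

For $M>4l$ let
\[
F_M(z)=\sum_{i=0}^l\ \prod_{\substack{0\le j\le M\\ j\neq i}}\frac{z-t^j}{t^i-t^j}.
\]
This polynomial equals $1$ at $t^0,\dots,t^l$ and $0$ at $t^{l+1},\dots,t^M$. Its coefficients are $O(t^{-lM})$. Suppose that $(l+2)M\le n\le M^2/4$. On a summand of level $\ell\le M$, equation \eqref{eq:y} gives
\[
F_M(y)=F_M(t^\ell)+O(t^{2n-2M-lM})=F_M(t^\ell)+O(x).
\]
On a summand of level $\ell>M$ we have $y-t^j=O(t^j)$ for all $j\le M$, so $F_M(y)=O(t^{M^2/2-lM})=O(x)$. Thus $F_M(y)=\Pi+O(x)$. For any integer $K\geq1$ it follows that
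\[
1-\big(1-F_M(y)^K\big)^K=\Pi+O(x^K).
\]

Replace $\Pi$ by the left-hand side at every rung. By Lemma \ref{lem:state}, this changes $Z(\Gamma)$ by $O(x^K)$. By Lemma \ref{lem:poly} and the remark after \eqref{eq:y}, the new value is a polynomial $p_M(x)$ whose degree is at most a constant times $M$. Now apply Lemma \ref{lem:crit}, for every $K$.
\end{proof}

\subsection{The crossing as a graph operator}
The first step of the next proof is a version of a standard argument about the ad-finite part of $U_q(\g)$; compare \cite{JL}.

\begin{lem}\label{lem:rational}
There are finitely many graph operators $S_a$ and rational functions $r_a$ such that $R\Pi=\sum_ar_a(x)S_a\Pi$ for all large $n$.
\end{lem}

\begin{proof}
We first show that, for each fixed $\lambda$, every element of $\End(V\otimes V)$ is the value of a graph operator. An arc colored by $W$ that hooks once around a strand defines a morphism $W^*\otimes W\to V\otimes V^*$. Identify $V\otimes V^*$ with the linear maps on $V$. The image is then spanned by the matrix coefficients, in the factor $W$, of the double braiding.

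Let $W$ be irreducible. The $R$-matrix is triangular, so the diagonal coefficient at one of the two extremal vectors of $W$, of weight $\kappa$ say, is $\xi\mapsto q^{2(\kappa,\wt\xi)}\xi$. As $W$ varies, $\kappa$ runs over the weights of a Weyl chamber. By linear independence of characters, these operators span all weight projections of $V$. The projection onto $u^+$ is the tensor product of a highest and a lowest weight vector, and so it generates the module $V\otimes V^*$. Hence the morphism is onto for a suitable, possibly reducible, $W$.

An element of $\End(V\otimes V)$ is an invariant vector in the tensor product of two copies of $V\otimes V^*$, one for each strand. By semisimplicity it lifts to an invariant vector for two hooks. Using that lift as a coupon gives the required graph operator.

Now let $n$ vary. If $V_{2\lambda-\beta}\subset V\otimes V$, then $\lambda-\beta$ is a weight of $V$, so $\beta$ is a sum of positive roots not orthogonal to $\omega$. Therefore the $\beta$ of level at most $l$ lie in a finite set $\mathcal B$ independent of $n$.

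Consider the parabolic Verma module $\mathcal M$ of highest weight $\lambda$. Its underlying space is the quotient of $U_q^-$ by the left ideal generated by the lowering generators with index $i\notin I$, and it does not depend on $n$. In fixed bases of the weight spaces of $\mathcal M\otimes\mathcal M$, the raising generators, the operator $R$ and all graph operators have Laurent polynomial entries. They descend to the quotient $V\otimes V$. For large $n$ this quotient map is an isomorphism in the weights $2\lambda-\beta$, $\beta\in\mathcal B$.

Thus the space $\mathcal H_\beta$ of highest weight vectors of weight $2\lambda-\beta$ is the kernel of a fixed matrix of Laurent polynomials. Choose a basis of this kernel over the field of rational functions. For all large $n$ it specializes to a basis of $\mathcal H_\beta$. In these bases, $R$ and the graph operators have rational matrices that specialize correctly.

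For one such $n$, the first step gives graph operators $S_a$ forming a basis of $\bigoplus_{\beta\in\mathcal B}\End_{\rm lin}(\mathcal H_\beta)$. They are then also a basis over the field of rational functions. Expanding $R$ in this basis gives the $r_a$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}
On a summand $V_\nu$ of level $\ell$ we have
\[
c(2\lambda)-c(\nu)=(\beta,2\lambda+\nu+2\rho)\geq2n\ell ,
\]
so $R=O(x^{\ell/2})$ there. Given $K$, take $l=2K$. Then $R=R\Pi+O(x^K)$, and replacing all labels of $D$ by $R\Pi$ changes $\hJ_{n\omega}(L)$ by $O(x^K)$. By Lemmas \ref{lem:rational} and \ref{lem:expand}, the new value is expandable. Hence $\hJ_{n\omega}(L)$ is expandable, and it has a unique asymptotic expansion $\sum_j\Phi_jx^j$ with $j\in\frac1r\bZ$ and $\Phi_j\in\K$. No negative $j$ occurs, because $\hJ_{n\omega}(L)=O(1)$.

Finally we argue by induction on $j$. Suppose that the terms before the $j$-th have integer exponents and coefficients in $\bZ((t))$. Subtracting them from $\hJ_{n\omega}(L)$ leaves an element of $\bZ((t))$. If $\Phi_j\neq0$, this element has order $\ord\Phi_j+jn$ for all large $n$, which forces $j\in\bZ$. Dividing by $x^j$ and letting $n\to\infty$ gives $\Phi_j\in\bZ((t))$. \qed

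\section{Fibered links, alternating links and positive braids}\label{sec:appl}

\begin{proof}[Proof of Theorem \ref{thm:fiber}]
We have $d=\min_{i\in I}(\rho,\alpha_i)$, so $d\le m$ and $d\le h$. Write $\Delta=1+at^d+\cdots$, where $a>0$. By Theorem \ref{thm:main},
\[
\hJ_\lambda(L)\equiv1+a(v-e')t^d\pmod{t^{d+1}} .
\]
So the congruence in the statement holds exactly when $v-e'=1$, that is, when $\G'$ is a tree. By \cite[Theorem 4.1]{HK}, which rests on \cite{FKP}, this happens if and only if $L$ is fibered.
\end{proof}

For a fibered link all blocks are bridges, so $\Psi_I(L)=1$ by \eqref{eq:product}. For a positive braid knot with $p$ prime factors, \cite[Corollary 1.3]{HK} says that $v-e'=1$ and $\mu-\theta=p$. Theorem \ref{thm:main} therefore gives the following form of that obstruction in every color.

\begin{cor}
If a knot $L$ with $p$ prime factors is the closure of a positive braid, then
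\[
\hJ_\lambda(L)\equiv\Delta_\lambda+s'p\,t^{m+1}\pmod{t^{m+2}} .
\]
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:alt}]
The Seifert circles of a positive alternating diagram bound faces, so the diagram is special. For the defining representation, $\End(V\otimes V)$ is commutative and $R$ has eigenvalues $1$ and $-t$. As in Step 3 of the proof of Theorem \ref{thm:reduce}, we can therefore collect the rungs over the $i$-th edge of $\G'$ into a single rung labeled $R^{k_i}$. With $b_i=(t+(-t)^{k_i})/(1+t)=O(t)$,
\[
R^{k_i}=b_i+(1-b_i)R=\big(1+b_i(\Delta-1)\big)\big(\Delta^{-1}+(1+O(t))R^\circ\big),
\]
where the last $O(t)$ is a scalar. Pull out the first factor for each $i$ and expand as in \eqref{eq:expand}. Each $w(H)$ with $H\neq\emptyset$ is multiplied by $1+O(t)$, so the sum is still $1+s\sigma t^{h+1}+O(t^{h+2})$. Here $s=1$ and $h=N$.
\end{proof}

\subsection{Concluding remarks}
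We close with an example and with the limits of these results.

\begin{example}
The standard positive diagram of the knot $5_2$ has a $4$-cycle as its reduced Seifert graph, with $\mu=1$ and $\theta=0$. By Theorem \ref{thm:reduce} and \eqref{eq:square}, for all $\g$ and $\lambda$,
\[
\hJ_\lambda(5_2)\equiv\sum_{\nu}n_\nu\,t^{(\nu,\nu+\rho)}\Delta_\nu+s't^{m+1}\pmod{t^{m+2}} .
\]
For $\fsl_2$ and the colors of dimension $2$, $3$ and $4$, the expansions begin $1+t^2$, $1+2t^3$ and $1+t^3+2t^4$.
\end{example}

The modulus in Theorem \ref{thm:main}(2) cannot be improved in general. The Hopf link and the trefoil have the same $\G'$, $\mu$ and $\theta$. For the defining representation of $\fsl_N$ with $N\geq3$, Corollary \ref{cor:alt} shows that their invariants differ in the coefficient of $t^3=t^{m+2}$. In particular, we do not obtain a fourth coefficient of the uncolored $\fsl_3$ polynomial for non-alternating links.

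All our estimates use the boundedness of $R$, which fails for $R^{-1}$. We therefore do not settle the conjecture of \cite{GV} for general knots, or at the opposite end of the polynomial of a positive knot.

\end{document}
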